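# Approximating Pareto Sums below Exponent 3/2 with a Single Random Weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Pareto sum of two planar point sets consists of the non-dominated points of their Minkowski sum. Gokaj, Künnemann, Storandt and Truschel showed that approximating it within $\epsilon W$, for $n$ points in $[0,W]^2$, is equivalent to Bounded Monotone Min-Plus Convolution. The resulting running time $\tilde O(n+\epsilon^{-3/2})$ has survived even the refutation of the 3SUM and APSP hypotheses. How robust is this barrier?

We show that one random number removes it. Let $P$ and $Q$ be arbitrary, and multiply the second coordinate of all points of $Q$ by one uniformly random weight $\lambda\in[1,2]$. Then an $\epsilon W$-approximate Pareto sum can be computed in expected time $\tilde O(n+\epsilon^{-11/8})$.

We also obtain two worst-case bounds. Any $s\le\epsilon^{-1/2}$ weights spaced evenly over $[1,2]$ can be handled in total time $\tilde O(n+s^{3/4}\epsilon^{-3/2})$. A single instance takes time $\tilde O(n+\sqrt k/\epsilon)$ if it has an $\epsilon W/4$-approximation of size $k$. The worst-case exponent for a single instance with large output remains $3/2$.

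## 1 Introduction

Bi-criteria optimization algorithms repeatedly combine the trade-offs available in two parts of a problem. If these are given as sets $P,Q\subset\mathbb R^2$, the combined trade-off is the *Pareto sum* $PS(P,Q)$, the set of non-dominated points of $P+Q$.

Gokaj, Künnemann, Storandt and Truschel [12] introduced additive approximations of this set and proved a fine-grained equivalence with Bounded Monotone Min-Plus Convolution. Their running time therefore inherits the exponent $3/2$ from the convolution algorithm of Chi, Duan, Xie and Zhang [7].

This exponent refers to an adversary who can fit the two sets to each other exactly. In applications, the relative scale of the two parts is often outside anyone's control: travel times on the second leg of a route depend on traffic, or its costs on an exchange rate. We model this by a *weight* $\lambda$ and put
$$Q_\lambda:=\{(q.x,\ \lambda\cdot q.y)\mid q\in Q\}.$$
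The adversary chooses $P$ and $Q$, and then $\lambda$ is drawn. No point is perturbed individually, so each set keeps all of its ties, collinearities and additive structure. We show that this is enough to lower the exponent.

### 1.1 Related Work

Funke, Hespe, Sanders, Storandt and Truschel [11] compute exact Pareto sums in time $O(n^2\log n)$, or in time $O(nk+n\log n)$ for output size $k$. The approximation of [12] takes time $\tilde O(n+\epsilon^{-1.6})$ if the output must lie in $P+Q$, and time $\tilde O(n+\epsilon^{-1.5})$ under a weaker guarantee.

For two monotone arrays of length $N$ with entries $O(N)$, Chan and Lewenstein [6] gave the first strongly subquadratic min-plus convolution algorithm. Chi et al. [7] reached $\tilde O(N^{3/2})$. Bringmann, Dürr and Polak [5] extended this to other value ranges, and Jin, Park, Saha and Xu [14] derandomized it. Di Gravina [8] computes selected entries of a monotone min-plus matrix product. Bringmann and Cassis [4] give a faster algorithm when both arrays are close to convex.

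Reductions from min-plus convolution with bounded entries correspond to exponent $4/3$ for two monotone arrays [13], and to exponent $3/2$ if only one array is monotone [10]. The hypothesis behind both was refuted by Alman and Vassilevska Williams [1]. We know of no resulting improvement over $N^{3/2}$.

Smoothed analyses of discrete and bi-criteria optimization, such as [2, 3], perturb every coefficient independently. Our Lemma 10 is a one-parameter relative of the winner-gap argument of Beier and Vöcking [3] and of the isolation lemma [15].

### 1.2 Our Contributions

All our algorithms are Las Vegas, and all approximations they return are subsets of the Minkowski sum. Let $P,Q$ be arbitrary sets of at most $n$ points in $[0,W]^2$.

- For $\lambda$ uniform in $[1,2]$, we compute an $\epsilon W$-approximation of $PS(P,Q_\lambda)$ in expected time $\tilde O(n+\epsilon^{-11/8})$ (Theorem 11). The exponent stays below $3/2$ when $\lambda$ ranges over an interval of length only $\epsilon^{1/3-\delta}$, or is generated from only $\delta\log(1/\epsilon)$ random bits, for any fixed $\delta>0$.
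- The exact min-plus convolution of bounded monotone arrays $A$ and $\lfloor\lambda B\rfloor$ takes expected time $\tilde O(N^{11/8})$ (Corollary 12).
- In the worst case, $s\le\epsilon^{-1/2}$ evenly spaced weights take total time $\tilde O(n+s^{3/4}\epsilon^{-3/2})$ (Corollary 13).
- In the worst case, an exact Pareto sum of size $k$ of two Pareto sets in $\{0,\dots,W\}^2$ takes time $\tilde O(W\sqrt k)$. A corresponding bound holds for approximation (Theorem 14).

These results fall short of the central question left by [12]: we do not improve the exponent $3/2$ for a single worst-case instance.

**Overview.** After rounding to a grid of side $N=O(1/\epsilon)$, we need the smallest second coordinate for each budget on the first. A random weight confines the near-optimal solutions of a budget to a window of height about $\sqrt N$. This alone gives nothing, since scanning $N$ such windows costs $N^{3/2}$.

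We therefore also use that nearby budgets have nearby windows. Cut both sets into blocks of height $\sqrt N$, and suppose for simplicity that the blocks are square. Of the $N$ pairs of blocks, only about $N^{3/4}$ survive a coarse test. Each survivor is responsible for about $N^{1/4}$ budgets. We show that $t$ budgets in one pair cost $\tilde O(\sqrt N\sqrt t)$, which gives $N^{3/4}\cdot N^{1/2}\cdot N^{1/8}=N^{11/8}$ in total.

## 2 Bounded Pareto Sum

We write $[n]:=\{0,\dots,n\}$ and compare points coordinatewise. A *Pareto set* contains no two distinct points with $s\le s'$. The *Pareto front* of a set consists of its minimal points. All point sets are finite and nonempty, and Pareto sets are stored as arrays sorted by $x$.

The *width* of a set $P\subset\mathbb Z^2$ is $\max_p p.x-\min_p p.x+1$, and its *height* is defined in the same way. The notation $\tilde O$ hides polylogarithmic factors. As in [12], we assume that a real input can be scaled and rounded in constant time.

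**Definition 1.** Let $P,Q\subset\mathbb Z^2$. A pair $(p,q)\in P\times Q$ is *feasible* for a *budget* $z\in\mathbb Z$ if $p.x+q.x\le z$. Its *cost* is $p.y+q.y$. We denote by $C(z)$ the least cost of a feasible pair, or $\infty$ if there is none. A feasible pair of cost $C(z)$ is a *witness* for $z$.

The Pareto sum consists of the points $(z,C(z))$ with $C(z)<C(z-1)$. Suppose that the leftmost points of $P$ and $Q$ have $x$-coordinate $0$. Then, as in [12], the non-increasing arrays
$$A[i]:=\min\{p.y\mid p.x\le i\},\qquad B[j]:=\min\{q.y\mid q.x\le j\}$$
satisfy
$$C(z)=\min_{i\in[z]}\,(A[i]+B[z-i])\qquad\text{for all }z\ge0. \tag{1}$$

### 2.1 Evaluating selected budgets

The first lemma uses the main idea of Chi et al. [7]: count modulo a random prime by FFT, and locate the spurious contributions using monotonicity. We apply it to threshold counts and to one budget at a time.

**Lemma 2.** Let $A,B$ be non-increasing arrays indexed by $[L]$ with entries in $[h]$, where $L,h\ge1$. Let $\pi\ge2$ be an integer. After preprocessing in time $\tilde O(L\pi)$, we can compute $\min_{i\in[z]}(A[i]+B[z-i])$ for any $z\in[L]$ in expected time $\tilde O(1+h/\pi)$. Queries may depend on earlier answers.

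*Proof.* Choose a uniformly random prime $m$ with $\pi\le m\le2\pi$. For a query $z$, write $s_i:=A[i]+B[z-i]\in[2h]$. We find the minimum by binary search, computing $|\{i\in[z]\mid s_i<v\}|$ for $O(\log(h+1))$ thresholds $v\in[2h+1]$. All counts will be exact, so the queries and thresholds do not depend on $m$.

Define
$$\psi(d):=\lfloor d/m\rfloor+\mathbf 1[d<0].$$
The jumps of the two summands at $d=0$ cancel. Hence $\psi$ is non-decreasing, and $\psi(d)\ne\psi(d-1)$ exactly when $d$ is a *nonzero* multiple of $m$. The desired count is
$$\sum_{i\in[z]}\psi(s_i-v)-\sum_{i\in[z]}\Big\lfloor\frac{s_i-v}{m}\Big\rfloor. \tag{2}$$

*The second sum.* Let $T[z,\rho]$ be the number of $i\in[z]$ with $s_i\equiv\rho\pmod m$. This is the coefficient of $X^zY^\rho$ in
$$\Big(\sum_iX^iY^{A[i]}\Big)\Big(\sum_jX^jY^{B[j]}\Big)\bmod (Y^m-1),$$
so FFT computes the whole table in time $\tilde O(L\pi)$. The values $R[z,\rho]:=\sum_i((s_i-\rho)\bmod m)$ follow in time $O(L\pi)$ from
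$$R[z,0]=\sum_{\rho=0}^{m-1}\rho\,T[z,\rho],\qquad R[z,\rho+1]=R[z,\rho]-(z+1)+m\,T[z,\rho].$$
The second sum in (2) equals
$$\frac1m\Big(\sum_is_i-(z+1)v-R[z,v\bmod m]\Big).$$
With prefix sums of $A$ and $B$, it is available in constant time.

*The first sum.* We traverse the balanced binary tree of subintervals of $[z]$. On an interval $I=\{i_1,\dots,i_2\}$, monotonicity gives $\ell_I\le s_i\le u_I$, where
$$\ell_I:=A[i_2]+B[z-i_1],\qquad u_I:=A[i_1]+B[z-i_2].$$
If $\psi(\ell_I-v)=\psi(u_I-v)$, we add $|I|$ times this value. This always happens when $|I|=1$. Otherwise we split $I$ and recurse.

A split requires $m$ to divide one of the nonzero integers among $\ell_I-v+1,\dots,u_I-v$. Each of them has at most $\log_2(2h+1)$ prime divisors, and there are $\Omega(\pi/\log\pi)$ choices for $m$. Thus $I$ is split with probability $\tilde O((u_I-\ell_I)/\pi)$.

The intervals at one depth are disjoint, so their values $u_I-\ell_I$ sum to at most $2h$. There are $O(\log(L+1))$ depths. The expected number of visited intervals is therefore $\tilde O(1+h/\pi)$. ∎

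We now balance preprocessing against queries and add witnesses.

**Lemma 3.** Let $P,Q\subset\mathbb Z^2$ be Pareto sets, already in memory, whose heights are at most $h$ and whose widths sum to at most $L$. For any $t$ distinct budgets, we can compute $C(z)$ with witnesses in expected time $\tilde O(t+\sqrt{Lht})$.

*Proof.* We first compute only the values. Implicitly translate both sets so that their smallest $x$- and $y$-coordinates are $0$. A negative budget has value $\infty$, and a budget above $L$ is answered by the two lowest points. It remains to treat budgets in $[L]$.

Suppose that $ht\le L$. For each budget, try each of the at most $h$ points of $P$ and find its best feasible partner by binary search. This takes time $\tilde O(ht)$, and $ht\le\sqrt{Lht}$.

Suppose that $ht>L$. Build the arrays of (1) in time $O(L)$ and apply Lemma 2 with $\pi=\lceil\sqrt{ht/L}\,\rceil\ge2$. The expected time is $\tilde O(L\pi+t+th/\pi)=\tilde O(t+\sqrt{Lht})$.

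To find witnesses, discard the budgets of infinite value and round $h$ up to a power of two. If $h=1$, both sets are single points. Otherwise, cut each set horizontally into at most two parts of height at most $h/2$. Compute the values of all budgets in the at most four pairs of parts. Pass each budget to the first pair that attains its minimum, and recurse on the pairs that receive a budget.

The two parts of a Pareto set occupy disjoint $x$-ranges, so their widths sum to at most the width of the set. Each part occurs in at most two pairs. Hence the pairs evaluated at depth $j$ have heights at most $h/2^j$ and width sums $L_i$ with $\sum_iL_i\le2^jL$. Their numbers of budgets satisfy $\sum_it_i\le4t$. By Cauchy–Schwarz,
$$\sum_i\Big(t_i+\sqrt{L_i\,(h/2^j)\,t_i}\Big)\le4t+2\sqrt{Lht}.$$
Summing over the $\log_2h$ depths proves the claim. ∎

### 2.2 Pruning pairs of blocks

Let $P,Q\subseteq[N]^2$ be Pareto sets. Our algorithm is fast when the near-optimal pairs for a budget lie close together.

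**Definition 4 (Spread).** For a budget $z$ and a tolerance $D\ge0$, let $\mathrm{sp}(z,D)$ be the largest value of $|q.y-q'.y|$ over feasible pairs $(p,q)$ and $(p',q')$ of cost at most $C(z)+D$. If there is no feasible pair, let $\mathrm{sp}(z,D):=0$.

Fix a power of two $r\ge2$. The *blocks* are the nonempty sets
$$P_a:=\{p\in P\mid\lfloor p.y/r\rfloor=a\},\qquad Q_b:=\{q\in Q\mid\lfloor q.y/r\rfloor=b\}.$$
For a *precision* $H\in\{1,2,4,\dots,r\}$, let
$$C^H_{ab}(z):=\min\big\{\lfloor p.y/H\rfloor+\lfloor q.y/H\rfloor\ \big|\ p\in P_a,\ q\in Q_b,\ p.x+q.x\le z\big\},$$
and let $C^H(z):=\min_{a,b}C^H_{ab}(z)$. Note that $C^1=C$. The *active pairs* for $z$ are
$$\mathcal A_H(z):=\{(a,b)\mid C^H_{ab}(z)\le C^H(z)+1<\infty\}.$$

> **Algorithm 1: BlockPruning$(P,Q,r)$**
>
> 1. Compute $\mathcal A_r(z)$ for all $z\in[2N]$.
> 2. For $H=r/2,\ r/4,\ \dots,\ 1$:
>    - For each pair $(a,b)$, use Lemma 3 to compute $C^H_{ab}(z)$ for all $z$ with $(a,b)\in\mathcal A_{2H}(z)$.
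>    - From these values, determine $C^H(z)$ and $\mathcal A_H(z)$ for all $z$.
> 3. Return $C^1$ and the witnesses found in the last round.

**Lemma 5.** For every budget $z$:

1. $\mathcal A_H(z)\subseteq\mathcal A_{2H}(z)$ for every precision $H<r$;
2. $|\mathcal A_H(z)|\le4+2\,\mathrm{sp}(z,3H)/r$ for every precision $H\le r$.

*Proof.* (1) For every integer $y$ we have $2\lfloor y/(2H)\rfloor\le\lfloor y/H\rfloor\le2\lfloor y/(2H)\rfloor+1$. So $(a,b)\in\mathcal A_H(z)$ implies
$$2C^{2H}_{ab}(z)\le C^H_{ab}(z)\le C^H(z)+1\le2C^{2H}(z)+3.$$
By integrality, $C^{2H}_{ab}(z)\le C^{2H}(z)+1$.

(2) Whenever $C^r_{ab}(z)$ is finite, it equals $a+b$. Since $\mathcal A_H(z)\subseteq\mathcal A_r(z)$, the sum $a+b$ takes at most two values on $\mathcal A_H(z)$.

For each $(a,b)\in\mathcal A_H(z)$, the set $P_a\times Q_b$ contains a feasible pair of cost at most
$$H(C^H(z)+1)+2(H-1)\le C(z)+3H.$$
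Hence $b$ takes at most $2+\mathrm{sp}(z,3H)/r$ values. ∎

**Theorem 6.** Define
$$J(H):=N+\frac1r\sum_{z\in[2N]}\mathrm{sp}(z,3H).$$
Algorithm 1 computes $C(z)$ with witnesses for all $z\in[2N]$ in expected time
$$\tilde O\bigg(\Big(\frac Nr\Big)^2+J(r)+\sum_{H=1,2,4,\dots,r}\sqrt{\frac rH\,J(r)\,J(H)}\bigg).$$

*Proof.* Every pair attaining a finite value $C^H(z)$ belongs to $\mathcal A_H(z)$, which is contained in $\mathcal A_{2H}(z)$. So the values computed in round $H$ determine both $C^H(z)$ and $\mathcal A_H(z)$. This proves correctness.

Put $I_H:=\sum_{z\in[2N]}|\mathcal A_H(z)|$. Lemma 5 gives $I_H\le I_r$ and $I_H=O(J(H))$.

*Step 1.* Let $z_{ab}$ be the sum of the smallest $x$-coordinates in $P_a$ and $Q_b$. Then $C^r_{ab}(z)$ equals $a+b$ for $z\ge z_{ab}$ and is infinite otherwise. We obtain $C^r$ by going through all pairs of blocks and taking prefix minima.

A pair $(a,b)$ lies in $\mathcal A_r(z)$ exactly when $z\ge z_{ab}$ and $C^r(z)\ge a+b-1$. Since $C^r$ is non-increasing, these budgets in $[2N]$ form a possibly empty interval
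$$\{z_{ab},\dots,z_{ab}+\ell_{ab}-1\}.$$
We list it by walking upwards from $z_{ab}$. Note that
$$\sum_{a,b}\ell_{ab}=I_r. \tag{3}$$
Step 1 thus takes time $O((N/r)^2+N+I_r)$.

*Round $H$.* For each block, replace every $y$-coordinate by $\lfloor y/H\rfloor$ and take the Pareto front. This takes time $O(N)$ in total. The resulting sets have height at most $r/H$, and their smallest $x$-coordinates are unchanged.

Suppose that $(a,b)$ is evaluated for $t_{ab}\ge1$ budgets. All of them are smaller than $z_{ab}+\ell_{ab}$. So only points in the first $\ell_{ab}$ columns of either block can occur in a feasible pair. These points form prefixes of the sorted arrays, which we find by binary search.

We apply Lemma 3 to the two prefixes, with $L=2\ell_{ab}$ and $h=r/H$. Since $\sum t_{ab}=I_{2H}$, equation (3) and Cauchy–Schwarz give
$$\sum_{a,b}\Big(t_{ab}+\sqrt{2\ell_{ab}\,\frac rH\,t_{ab}}\Big)\le I_r+2\sqrt{\frac r{2H}\,I_r\,I_{2H}}.$$
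Summing over the rounds yields the stated bound. ∎

## 3 Additive Approximation of Pareto Sum

We use the stronger of the two notions of approximation in [12].

**Definition 7.** A Pareto set $\tilde S\subseteq P+Q$ is a *$\Delta$-approximation* of $PS(P,Q)$ if every $s\in P+Q$ has some $\tilde s\in\tilde S$ with $\tilde s\le s+(\Delta,\Delta)$.

For a real point $p$, let $\bar p:=(\lfloor p.x\rfloor,\lfloor p.y\rfloor)$. Let $\bar P$ be the Pareto front of $\{\bar p\mid p\in P\}$, where each point remembers one preimage. For $n$ points in $[0,N]^2$, we can compute $\bar P$ in time $O(n+N)$ by keeping the lowest point of each column and scanning the columns.

The case $e=0$ of the following lemma is the rounding step of [12].

**Lemma 8.** Let $e\ge0$ and $Z\subseteq P\times Q$. Suppose that every $s\in\bar P+\bar Q$ has some $(p,q)\in Z$ with $\bar p+\bar q\le s+(e,e)$. Then the Pareto front of $\{p+q\mid(p,q)\in Z\}$ is an $(e+2)$-approximation of $PS(P,Q)$.

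*Proof.* For every $s_0\in P+Q$ there is some $s\in\bar P+\bar Q$ with $s\le s_0$. The corresponding pair in $Z$ satisfies $p+q\le\bar p+\bar q+(2,2)\le s_0+(e+2,e+2)$. Removing dominated points preserves this guarantee. ∎

### 3.1 A random weight

**Definition 9.** Let $\phi\ge1$ and $0\le\nu\le1$. A random weight $\lambda\in[1,2]$ is *$(\phi,\nu)$-diffuse* if it falls into any interval of length $\ell$ with probability at most $\phi\ell+\nu$.

A uniform weight in $[1,1+\sigma]$ is $(1/\sigma,0)$-diffuse for $0<\sigma\le1$. A uniform weight in $\{1+i/s\mid1\le i\le s\}$ is $(1,1/s)$-diffuse.

**Lemma 10.** Let $M\ge1$, fix $P,Q\subset[0,M]^2$, and let $\lambda$ be $(\phi,\nu)$-diffuse. In the instance $(\bar P,\overline{Q_\lambda})$, every budget $z$ and every $D\ge1$ satisfy
$$\mathbb E\,[\mathrm{sp}(z,D)]=O\big(\nu M+\sqrt{\phi MD}\big).$$

*Proof.* Let $\mathcal F$ be the set of pairs $(p,q)\in P\times Q$ with $\lfloor p.x\rfloor+\lfloor q.x\rfloor\le z$. It does not depend on $\lambda$, and we may assume that it is nonempty. Define
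$$F(\mu):=\min_{(p,q)\in\mathcal F}\,(p.y+\mu\cdot q.y)\qquad(\mu\in\mathbb R).$$
This function is concave and piecewise linear, with slopes in $[0,M]$. Let $\mu_j$ be its breakpoints, and let $\delta_j>0$ be the drop in slope at $\mu_j$. Then $\sum_j\delta_j\le M$.

Consider a feasible pair of the rounded instance with cost at most $C(z)+D$, and let $(p,q)\in\mathcal F$ be its preimage. Rounding down gives $C(z)\le F(\lambda)$, and it changes the cost of a pair by less than $2$. Therefore
$$p.y+\lambda\cdot q.y\le F(\lambda)+D+2.$$
For any $\eta>0$, the same pair is a candidate in the minima that define $F(\lambda\pm\eta)$, so
$$F(\lambda\pm\eta)\le F(\lambda)+D+2\pm\eta\cdot q.y.$$
These two inequalities confine $q.y$ to an interval that does not depend on the pair. Its length is
$$w=\frac{F(\lambda)-F(\lambda-\eta)}{\eta}-\frac{F(\lambda+\eta)-F(\lambda)}{\eta}+\frac{2(D+2)}{\eta}.$$
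The first two terms are average slopes of $F$ within $[\lambda-\eta,\lambda+\eta]$. Their difference is at most $\sum_j\delta_j\,\mathbf 1[|\lambda-\mu_j|\le\eta]$. Since $\lambda$ is diffuse,
$$\mathbb E[w]\le M(2\phi\eta+\nu)+\frac{2(D+2)}{\eta}.$$
The rounded coordinates $\lfloor\lambda\cdot q.y\rfloor$ of any two such pairs differ by at most $2w+1$. Choosing $\eta=\sqrt{D/(\phi M)}$ proves the claim. ∎

We can now prove the main result.

**Theorem 11.** Let $P,Q$ be arbitrary sets of at most $n$ points in $[0,W]^2$, let $0<\epsilon\le1$, and let $\lambda$ be $(\phi,\nu)$-diffuse for given $\phi,\nu$. An $\epsilon W$-approximation of $PS(P,Q_\lambda)$ can be computed in expected time
$$\tilde O\big(n+\phi^{3/8}\epsilon^{-11/8}+(\phi\nu)^{1/4}\epsilon^{-3/2}\big).$$
In particular, the expected time is $\tilde O(n+\epsilon^{-11/8})$ for $\lambda$ uniform in $[1,2]$. The output is correct for every value of $\lambda$.

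*Proof.* Scale the input so that $\epsilon W=2$. Then $P,Q\subset[0,M]^2$ for $M=2/\epsilon$, and $\bar P,\overline{Q_\lambda}\subseteq[N]^2$ for $N=\lceil2M\rceil$. By Lemma 8 with $e=0$, it suffices to compute witnesses for all budgets of the rounded instance. Rounding and taking the final Pareto front cost $\tilde O(n+N)$.

Run Algorithm 1 with $r$ equal to the smallest power of two that is at least $\nu N+\sqrt{\phi N}$. Then $2\le r=O(\phi N)$. Lemma 10 gives
$$\mathbb E[J(H)]=O\Big(N+\frac Nr\big(\nu N+\sqrt{\phi NH}\big)\Big).$$
We use this bound in two forms:
$$\mathbb E[J(H)]=O(N\sqrt H)\qquad\text{and}\qquad\mathbb E[J(r)]=O\big(N\sqrt{\phi N/r}\big).$$

We now take the expectation over $\lambda$ in Theorem 6. Since $r\ge\sqrt{\phi N}$, the first two terms satisfy $(N/r)^2\le N$ and $\mathbb E[J(r)]=O(N^{5/4}\phi^{1/4})$. For the remaining terms, Cauchy–Schwarz gives
$$\mathbb E\sqrt{\frac rH\,J(r)J(H)}\le\sqrt{\frac rH\,\mathbb E[J(r)]\,\mathbb E[J(H)]}=O\big(N^{5/4}(\phi r)^{1/4}H^{-1/4}\big).$$
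The sum over $H$ is geometric. Substituting $r=O(\nu N+\sqrt{\phi N})$ bounds the expected time of Algorithm 1 by
$$\tilde O\big(\phi^{3/8}N^{11/8}+(\phi\nu)^{1/4}N^{3/2}\big). \tag{4}$$
Since $N=O(1/\epsilon)$, the theorem follows. ∎

The proof solves the rounded instance exactly, so it also applies to the convolution problem.

**Corollary 12.** Let $A,B$ be non-increasing arrays indexed by $[N]$ with entries in $[N]$, and let $\lambda$ be uniform in $[1,2]$. The min-plus convolution of $A$ and $\lfloor\lambda B\rfloor$ can be computed exactly, with witnesses, in expected time $\tilde O(N^{11/8})$.

*Proof.* Take $P=\{(i,A[i])\}$ and $Q=\{(j,B[j])\}$. By monotonicity, for $z\in[2N]$ the minimum over $i+j\le z$ equals the minimum over $i+j=z$. A witness for the former becomes one for the latter by increasing its indices. Now apply (4). ∎

Averaging over a grid of weights gives a statement with no randomness in the input.

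**Corollary 13.** Let $P,Q$ be arbitrary sets of at most $n$ points in $[0,W]^2$. We can compute $\epsilon W$-approximations of $PS(P,Q_\lambda)$ for all weights $\lambda=1+i/s$ with $1\le i\le s$ in total expected time
$$\tilde O\big(n+s\,\epsilon^{-11/8}+s^{3/4}\epsilon^{-3/2}\big).$$
For $s\le\epsilon^{-1/2}$, this is $\tilde O(n+s^{3/4}\epsilon^{-3/2})$.

*Proof.* The lowest point in each grid column does not depend on $\lambda$. So one pass over the input reduces both sets to $O(1/\epsilon)$ points without changing any of the rounded instances. The remaining time is $s$ times the expected time for a uniformly random one of the weights. That weight is $(1,1/s)$-diffuse, so (4) applies. ∎

### 3.2 Small outputs

We finally combine Lemma 2 with the standard greedy cover of a planar Pareto front (see, e.g., [9]).

**Theorem 14.**

1. If $P,Q\subseteq[W]^2$ are Pareto sets and $PS(P,Q)$ has $k$ points, then it can be computed with witnesses in expected time $\tilde O(W\sqrt k)$.
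2. Let $P,Q$ be sets of at most $n$ points in $[0,W]^2$, and suppose that $PS(P,Q)$ has an $\epsilon W/4$-approximation of size $k$. Then an $\epsilon W$-approximation of size at most $k$ can be computed in expected time $\tilde O(n+\sqrt k/\epsilon)$.

The value $k$ need not be known.

*Proof.* Consider Pareto sets $P,Q\subseteq[N]^2$ and $e\in\{0,2\}$. Say that $s$ *covers* $s'$ if $s\le s'+(e,e)$. Suppose that some $k$ points of $P+Q$ cover all of $P+Q$. We show how to find such a cover of size at most $k$ in expected time $\tilde O(N\sqrt k)$.

Let $z_1$ be the least budget with a finite value. Given $z_i$, let $z_{i+1}$ be the least budget with
$$C(z_{i+1})<C(z_i+e)-e.$$
If there is none, stop and regard $z_{i+1}$ as $\infty$. Let $s_i$ be the sum of the two points of a witness for the budget $z_i+e$.

Any $s'\in P+Q$ has $z_i\le s'.x<z_{i+1}$ for some $i$. Then $s_i.x\le s'.x+e$ and $s'.y\ge C(s'.x)\ge s_i.y-e$. So the points $s_i$ form a cover.

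Each point $g_i:=(z_i,C(z_i))$ belongs to $P+Q$, because $C$ drops at $z_i$. A point of $P+Q$ that covers $g_i$ has $x$-coordinate at most $z_i+e$, and hence $y$-coordinate at least $C(z_i+e)$. It therefore covers no $g_j$ with $j>i$. So there are at most $k$ steps, and also at most $2N+1$.

Each step is a binary search with $O(\log N)$ evaluations of $C$. We proceed in phases $K=1,2,4,\dots$. Phase $K$ builds the structure of Lemma 2 for the arrays (1), with $L=2N$, $h=N$ and $\pi=\lceil2\sqrt K\rceil$. It then performs up to $K$ steps, in expected time $\tilde O(N\sqrt K)$. The last phase has $K=O(\min\{k,N\})$. Lemma 3 supplies the witnesses within the same bound.

Part 1 is the case $e=0$. For part 2, scale so that $\epsilon W=4$. If $p^*+q^*\le p+q+(1,1)$, then integrality gives $\overline{p^*}+\overline{q^*}\le\bar p+\bar q+(2,2)$. Hence $\bar P+\bar Q$ has a cover of size at most $k$ for $e=2$. By Lemma 8, the cover that we compute yields a $4$-approximation. ∎

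## 4 Future Work & Discussion

Two fronts can be as hard as the bound $\epsilon^{-3/2}$ suggests only for exceptional relative scales. By Theorem 11 and Markov's inequality, all weights in $[1,2]$ outside a set of measure $\gamma$ are handled in expected time $\tilde O(n+\epsilon^{-11/8}/\gamma)$.

The main open problem is still the single worst-case instance, and our model gives a way to measure progress towards it. Theorem 11 gains a polynomial factor when $\lambda$ is uniform in an interval of length $\epsilon^{1/3-\delta}$. An algorithm can introduce a weight from $[1,1+\epsilon]$ by itself, at the price of doubling its error. A polynomial gain for intervals of length $\epsilon$ would therefore, by [12], improve Bounded Monotone Min-Plus Convolution in the worst case. What happens between these two lengths?

We also do not know whether $11/8$ is optimal, or whether weighting both objectives allows near-linear time. Finally, we have not implemented Algorithm 1. Its pruning is valid on every input and needs no convexity, so it would be interesting to compare it with the convex pruning method evaluated in [12].

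## References

1. J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
2. R. Beier, H. Röglin, B. Vöcking. The smoothed number of Pareto optimal solutions in bicriteria integer optimization. IPCO 2007.
3. R. Beier, B. Vöcking. Typical properties of winners and losers in discrete optimization. SIAM J. Comput., 2006.
4. K. Bringmann, A. Cassis. Faster 0-1-knapsack via near-convex min-plus-convolution. ESA 2023.
5. K. Bringmann, A. Dürr, A. Polak. Even faster knapsack via rectangular monotone min-plus convolution and balancing. ESA 2024.
6. T. M. Chan, M. Lewenstein. Clustered integer 3SUM via additive combinatorics. STOC 2015.
7. S. Chi, R. Duan, T. Xie, T. Zhang. Faster min-plus product for monotone instances. STOC 2022.
8. F. di Gravina. Faster deterministic batched range mode. arXiv:2610.24273, 2026.
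9. I. Diakonikolas, M. Yannakakis. Small approximate Pareto sets for biobjective shortest paths and other problems. SIAM J. Comput., 2009.
10. N. Fischer, C. Jin, Y. Xu. Min-plus convolution lower bounds via a higher-order BSG theorem. arXiv:2610.10354, 2026.
11. D. Funke, D. Hespe, P. Sanders, S. Storandt, C. Truschel. Pareto sums of Pareto sets: lower bounds and algorithms. Algorithmica, 2025.
12. G. Gokaj, M. Künnemann, S. Storandt, C. Truschel. Approximating Pareto sum via bounded monotone min-plus convolution. arXiv:2603.25449, 2026.
13. M. Hajiaghayi, D. Mittal, S. Seddighin. Barely monotone (min,+)-convolution in truly subquadratic time. arXiv:2610.10503, 2026.
14. C. Jin, J. Park, B. Saha, Y. Xu. Deterministic monotone min-plus product and convolution. arXiv:2605.07150, 2026.
15. K. Mulmuley, U. Vazirani, V. Vazirani. Matching is as easy as matrix inversion. Combinatorica, 1987.
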